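\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\pagestyle{plain}

\title{A short proof of the sharp reversed Hardy-Littlewood-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the reversed Hardy-Littlewood-Sobolev
inequality
\[
\int_{\R^n}\int_{\R^n} f(x)|x-y|^{\alpha-n}g(y)\,dx\,dy\ge C\|f\|_{p}\|g\|_{t},
\qquad f,g\ge0,
\]
for all $\alpha>n\ge1$ and $0<p,t<1$ with $1/p+1/t=1+\alpha/n$, and of its sharp
form for $p=t$, including all cases of equality. The sharp form comes from one
normalization: a conformal map of the sphere moves the center of mass to the
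origin. After that, an extremal function exists by the Arzel\`a-Ascoli theorem,
and a comparison of its values at mirror points shows that it is constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<n$, and let $p,t>1$ satisfy
\begin{equation}\label{exp}
\frac1p+\frac1t=1+\frac\alpha n .
\end{equation}
The Hardy-Littlewood-Sobolev (HLS) inequality is the bound
\[
\Big|\int_{\R^n}\int_{\R^n} f(x)|x-y|^{\alpha-n}g(y)\,dx\,dy\Big|
\le C\|f\|_{p}\|g\|_{t}.
\]
For $p=t$, its best constant and its extremal functions were found by Lieb
\cite{Lieb}. Other approaches are due to Carlen and Loss \cite{CL} and to Frank
and Lieb \cite{FL1,FL2}.

Dou and Zhu \cite{DZ}, and independently Beckner \cite{Be}, discovered that for
$\alpha>n$ the inequality holds in the opposite direction. Our aim is an
elementary proof of the main results of \cite{DZ}, which we now recall. For
every $r\neq0$ we write $\|f\|_r=(\int|f|^r)^{1/r}$, and $f\in L^r$ means
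$\int|f|^r<\infty$.

\begin{thm}\label{rough}
Let $1\le n<\alpha$, and let $0<p,t<1$ satisfy \eqref{exp}. There is a constant
$C=C(n,\alpha,p)>0$ such that
\begin{equation}\label{rhls}
\int_{\R^n}\int_{\R^n} f(x)|x-y|^{\alpha-n}g(y)\,dx\,dy\ge C\|f\|_{p}\|g\|_{t}
\end{equation}
whenever $f\in L^p(\R^n)$ and $g\in L^t(\R^n)$ are nonnegative.
\end{thm}

The case $p=t$ is conformally invariant, and it is best stated on the unit sphere
$\Sn\subset\R^{n+1}$. With the surface measure and the distance of $\R^{n+1}$, put
\[
KF(\xi)=\int_{\Sn}|\xi-\eta|^{\alpha-n}F(\eta)\,d\eta .
\]

\begin{thm}\label{sharp}
Let $1\le n<\alpha$, $p=\frac{2n}{n+\alpha}$ and $q=\frac{2n}{n-\alpha}$. Every
nonnegative $F\in L^p(\Sn)$ satisfies
\begin{equation}\label{sharp-ineq}
\|KF\|_{q}\ge N^*(n,\alpha)\|F\|_{p},
\end{equation}
where
\begin{equation}\label{const}
N^*(n,\alpha)=\pi^{\frac{n-\alpha}2}\,
\frac{\Gamma(\alpha/2)}{\Gamma((n+\alpha)/2)}
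\Big(\frac{\Gamma(n/2)}{\Gamma(n)}\Big)^{-\frac\alpha n}.
\end{equation}
The nonzero functions giving equality are exactly
\begin{equation}\label{extremal}
F(\xi)=c\,(1-b\cdot\xi)^{-\frac{n+\alpha}2},
\qquad c>0,\quad b\in\R^{n+1},\quad |b|<1 .
\end{equation}
\end{thm}

Stereographic projection turns this into a statement about the operator
\[
I_\alpha f(x)=\int_{\R^n}|x-y|^{\alpha-n}f(y)\,dy .
\]

\begin{cor}\label{flat}
With $n,\alpha,p,q$ as in Theorem \ref{sharp}, every nonnegative $f\in L^p(\R^n)$
satisfies $\|I_\alpha f\|_q\ge N^*(n,\alpha)\|f\|_p$. The nonzero functions giving
equality are exactly
\[
f(x)=c\,(|x-x_0|^2+d^2)^{-\frac{n+\alpha}2},\qquad c,d>0,\quad x_0\in\R^n .
\]
\end{cor}

Several proofs are known. Theorem \ref{rough} is obtained in \cite{DZ} from a
Marcinkiewicz theorem for negative exponents, in \cite{Be} from symmetrization and
the reversed Young inequality, and by Ng\^o and Nguyen \cite{NN} from a layer cake
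decomposition. The argument closest to ours is that of Carrillo, Delgadino,
Dolbeault, Frank and Hoffmann \cite{CDDFH}, who treat $f=g$ by rearrangement and
the Carlson-Levin inequality. Guo, Pu and Xia \cite{GPX} recently extended it to
general exponents through pointwise bounds on the potential of a symmetric
decreasing function. For Theorem \ref{sharp}, the proofs in \cite{DZ,Be,NN} all
extract an extremal function from a symmetric decreasing minimizing sequence. In
\cite{DZ,NN} it is then identified by growth and regularity estimates for the
Euler-Lagrange system, the method of moving spheres, and the calculus lemmas of
\cite{LZ,Li}; in \cite{Be} it is identified through the conformal structure of the
functional. Related reversed inequalities have been treated by subcritical
approximation \cite{DGZ,HZ}.

Here is the plan of our proofs. For Theorem \ref{rough}, we bound the double
integral from below in two trivial ways and take a geometric mean. The
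Carlson-Levin inequality then applies directly, without rearrangement. The proof of
Theorem \ref{sharp} does not use Theorem \ref{rough}. After a conformal map we may
assume that $\int\xi F(\xi)\,d\xi=0$. This is a condition on $F$, not on the
conformally natural density $F^p$, and it serves twice. First, it gives
$KF\ge\frac13\int F$ pointwise, which is all the compactness we need. Second, for an
extremal $F$ and a reflection $\sigma$, the difference $F-F\circ\sigma$ has one sign
on each side of the mirror, and the condition forces it to vanish. Hence $F$ is
constant. Beyond calculus and basic integration theory, we use only H\"older's
inequality and the Arzel\`a-Ascoli theorem.

The individual devices are not new. The normalization of the center of mass goes
back to Hersch \cite{He}, and finding the conformal map by a minimization over the
ball is also a known idea, see \cite{DE,La}. Frank and Lieb \cite{FL2} used this
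normalization for the classical HLS inequality, together with a second variation
and spherical harmonics. In \cite{FL1} they showed, for $\alpha\le2$, that
extremal functions are invariant under many reflections and inversions, by means of
reflection positivity. We use instead the two-point rearrangement of Baernstein and
Taylor \cite{BT}, with one fixed mirror at a time and no limiting process; see
\cite{BS} for its use in determining cases of equality. The map $F\mapsto F^\sharp$
below is one step of the nonlinear power method \cite{Bo}, which is studied for the
classical HLS inequality in \cite{Lu}. That an $L^1$ bound makes the potentials
equicontinuous is already used in \cite{DZ}. Our contribution is the combination,
which makes symmetric decreasing rearrangement, regularity theory and moving
spheres unnecessary. It classifies extremal functions only; the Liouville theorem
of \cite{DZ} for arbitrary solutions of the Euler-Lagrange system is neither used
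nor reproved.

Section \ref{sec2} contains two basic inequalities and the proof of Theorem
\ref{rough}. Section \ref{sec3} contains the proofs of Theorem \ref{sharp} and
Corollary \ref{flat}. Throughout,
\[
\beta:=\alpha-n>0 .
\]

\section{The reversed inequality for general exponents}\label{sec2}

\subsection{Two basic inequalities}
Both lemmas are classical. The second is due to Carlson and Levin; see
\cite[Lemma 5]{CDDFH} for its sharp form and its history.

\begin{lm}[Reversed H\"older inequality]\label{holder}
Let $0<p<1$ and $1/p+1/q=1$. If $g\ge0$, $0<u<\infty$ and $0<\int u^q<\infty$, then
\[
\int ug\ge\|u\|_q\|g\|_p .
\]
When $0<\int ug<\infty$, equality holds if and only if $g=cu^{q-1}$ a.e.\ for some
$c>0$.
\end{lm}

\begin{proof}
H\"older's inequality for the product $g^p=(ug)^p\,u^{-p}$ gives
$\int g^p\le(\int ug)^p(\int u^q)^{1-p}$, with equality exactly when $ug$ and $u^q$
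are proportional.
\end{proof}

\begin{lm}[Carlson-Levin inequality]\label{carlson}
Let $0<\theta<1$ and $1/p=1+\theta\beta/n$. There is $c=c(n,\beta,\theta)>0$ such
that every bounded, compactly supported $f\ge0$ on $\R^n$ satisfies
\[
\|f\|_1^{1-\theta}\,\big(\inf_{\R^n} I_\alpha f\big)^{\theta}\ge c\,\|f\|_p .
\]
\end{lm}

\begin{proof}
Assume $\|f\|_1>0$. Fix $y\in\R^n$ and $s>0$, and let $u(x)=s+|x-y|^\beta$. The
exponent $q$ conjugate to $p$ satisfies $\beta q=-n/\theta<-n$. So $u^q$ is
integrable, and by scaling $\|u\|_q=2c\,s^{1-\theta}$ with
$c=c(n,\beta,\theta)>0$. By Lemma \ref{holder},
\[
s\|f\|_1+I_\alpha f(y)\ge 2c\,s^{1-\theta}\|f\|_p .
\]
Choose $s=I_\alpha f(y)/\|f\|_1$ to get
$\|f\|_1^{1-\theta}(I_\alpha f(y))^\theta\ge c\|f\|_p$.
\end{proof}

\subsection{The inequality with a rough constant}

\begin{proof}[Proof of Theorem \ref{rough}]
By monotone convergence, we may assume that $f$ and $g$ are bounded and compactly
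supported. Since $p,t<1$, condition \eqref{exp} says that
\[
\frac1p=1+\theta\,\frac\beta n,\qquad \frac1t=1+(1-\theta)\,\frac\beta n
\]
for some $\theta\in(0,1)$. The left side $J$ of \eqref{rhls} equals both
$\int g\,I_\alpha f$ and $\int f\,I_\alpha g$, so
\[
J\ge\|g\|_1\inf I_\alpha f\qquad\text{and}\qquad J\ge\|f\|_1\inf I_\alpha g .
\]
Raise these to the powers $\theta$ and $1-\theta$, multiply, and apply Lemma
\ref{carlson} to $f$ and to $g$:
\[
J\ge\|f\|_1^{1-\theta}(\inf I_\alpha f)^{\theta}\cdot
\|g\|_1^{\theta}(\inf I_\alpha g)^{1-\theta}\ge C\|f\|_p\|g\|_t .\qedhere
\]
\end{proof}

\section{Existence and classification of extremal functions}\label{sec3}

From now on $p$ and $q$ are as in Theorem \ref{sharp}, so that
\[
\frac np=n+\frac\beta2,\qquad \frac nq=-\frac\beta2,\qquad \frac1p+\frac1q=1 .
\]
Integrals are over $\Sn$ unless stated otherwise.

\subsection{Existence of a minimizer}
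If $F\ge0$ and $\xi_1\ne\xi_2$, then
$KF(\xi_1)+KF(\xi_2)\ge(|\xi_1-\xi_2|/2)^\beta\int F$. Thus, if $\int F=\infty$,
then $KF$ is infinite at all points but at most one, $\|KF\|_q=\infty$, and
\eqref{sharp-ineq} holds strictly. It is therefore enough to consider the class
\[
\cP=\Big\{F\ge0:\ 0<\int F<\infty\Big\}\subset L^p(\Sn).
\]
For $F\in\cP$, the integral defining $KF$ is a continuous, strictly positive
function on the closed unit ball of $\R^{n+1}$. Put
\[
Q(F)=\frac{\|KF\|_q}{\|F\|_p},\qquad N=\inf_{\cP}Q,\qquad
B(F,G)=\int G\,KF=\int F\,KG .
\]
A \emph{minimizer} is a function $F\in\cP$ with $Q(F)=N$. By Lemma \ref{holder},
\begin{equation}\label{bilinear}
B(F,G)\ge\|KF\|_q\|G\|_p\ge N\|F\|_p\|G\|_p,\qquad F,G\in\cP .
\end{equation}
The first inequality is an equality when $G$ is the positive continuous function
\[
F^\sharp:=(KF)^{q-1}.
\]
Hence $\|KF\|_q\|F^\sharp\|_p=B(F^\sharp,F)\ge\|KF^\sharp\|_q\|F\|_p$. Together with
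the case of equality in Lemma \ref{holder}, this shows that
\begin{equation}\label{dual}
Q(F^\sharp)\le Q(F),\quad\text{with equality only if }
F=c\,(F^\sharp)^\sharp\text{ a.e.\ for some }c>0 .
\end{equation}

Next we record the conformal invariance of $Q$. For $a\in\R^{n+1}$ with $|a|<1$, let
\[
w_a(\xi)=\frac{1-|a|^2}{|\xi-a|^2},\qquad T_a\xi=a-w_a(\xi)(\xi-a).
\]
The map $T_a$ is the inversion with center $a$ and radius $\sqrt{1-|a|^2}$, followed
by the point reflection in $a$. By the intersecting chords theorem, it sends
$\xi\in\Sn$ to the other end of the chord through $\xi$ and $a$. So $T_a$ is an
involution of $\Sn$. As for any inversion,
\[
w_a\circ T_a=1/w_a,\qquad |T_a\xi-T_a\eta|^2=w_a(\xi)w_a(\eta)|\xi-\eta|^2,
\]
and consequently the Jacobian of $T_a$ on $\Sn$ is $w_a^n$. For $F\in\cP$ define
\[
F_a=w_a^{n/p}\,(F\circ T_a)\in\cP .
\]
Then $(F_a)_a=F$ and $\|F_a\|_p=\|F\|_p$. For continuous $\varphi$, a change of
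variables gives
\begin{equation}\label{change}
\int\varphi\,F_a=\int(\varphi\circ T_a)\,w_a^{-\beta/2}F .
\end{equation}
Taking $\varphi(\eta)=|T_a\xi-\eta|^\beta$, we find
$(KF_a)(T_a\xi)=w_a(\xi)^{\beta/2}KF(\xi)$. Since $q\beta/2=-n$, it follows that
$\|KF_a\|_q=\|KF\|_q$. Therefore
\begin{equation}\label{invariance}
Q(F_a)=Q(F).
\end{equation}

Call $F\in\cP$ \emph{balanced} if $\int\xi F(\xi)\,d\xi=0$.

\begin{lm}\label{balance}
For every $F\in\cP$ there is a point $a$ with $|a|<1$ such that $F_a$ is balanced.
\end{lm}

\begin{proof}
The function
\[
M(a)=\int w_a^{-\beta/2}F=(1-|a|^2)^{-\beta/2}\,KF(a)
\]
is smooth in the open unit ball and tends to $\infty$ as $|a|\to1$. So it has a
minimum point $a$. Now
\[
\nabla_a\log w_a(\xi)=-\frac{2a}{1-|a|^2}+\frac{2(\xi-a)}{|\xi-a|^2}
=-\frac{2\,T_a\xi}{1-|a|^2},
\]
and so, by \eqref{change},
\[
0=\frac{1-|a|^2}{\beta}\,\nabla M(a)
=\int (T_a\xi)\,w_a(\xi)^{-\beta/2}F(\xi)\,d\xi=\int\xi F_a(\xi)\,d\xi .\qedhere
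\]
\end{proof}

\begin{prop}\label{existence}
A minimizer exists.
\end{prop}

\begin{proof}
Take $F_j\in\cP$ with $Q(F_j)\to N$. By Lemma \ref{balance}, \eqref{invariance} and
homogeneity, we may assume that $F_j$ is balanced and $\int F_j=1$. Since
$|\xi-\eta|^2=2-2\,\xi\cdot\eta$ on $\Sn$, and $r^2\le1+3r^\beta$ for $0\le r\le2$,
\[
2=\int|\xi-\eta|^2F_j(\eta)\,d\eta\le1+3\,KF_j(\xi),\qquad\xi\in\Sn .
\]
Thus $\frac13\le KF_j\le2^\beta$. The functions $KF_j$ are equicontinuous, because
the kernel is uniformly continuous and $\int F_j=1$. Along a subsequence they
converge uniformly to a continuous function $u\ge\frac13$. Then
$F_j^\sharp\to G:=u^{q-1}\in\cP$ and $KF_j^\sharp\to KG>0$, both uniformly. By
\eqref{dual},
\[
Q(G)=\lim_{j\to\infty}Q(F_j^\sharp)\le\lim_{j\to\infty}Q(F_j)=N .\qedhere
\]
\end{proof}

\subsection{The minimizers and the best constant}

\subsubsection{Classification of minimizers}
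We now use the balancing condition for the second time.

\begin{prop}\label{constant}
Every balanced minimizer is constant a.e.
\end{prop}

\begin{proof}
Let $F$ be a balanced minimizer and $G=F^\sharp$, so that
\begin{equation}\label{pair}
B(F,G)=N\|F\|_p\|G\|_p .
\end{equation}
Equality must hold in \eqref{dual}. Hence, after a change on a null set,
$F=c\,G^\sharp$. In particular, both $F$ and $G$ are continuous.

Fix a unit vector $e$. Let $\sigma\xi=\xi-2(\xi\cdot e)e$ be the reflection in
$e^\perp$, and let $H=\{\xi\in\Sn:\xi\cdot e>0\}$. For $\xi,\eta\in H$ put
\[
F_\pm(\xi)=F(\xi)\pm F(\sigma\xi),\qquad G_\pm(\eta)=G(\eta)\pm G(\sigma\eta),
\]
\[
k_\pm(\xi,\eta)=|\xi-\sigma\eta|^\beta\pm|\xi-\eta|^\beta .
\]
We have $k_->0$, because
$|\xi-\sigma\eta|^2-|\xi-\eta|^2=4(\xi\cdot e)(\eta\cdot e)$. Splitting each copy of
$\Sn$ into $H$ and $\sigma H$ gives
\[
B(F,G)=\frac12\int_H\int_H
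\big[k_+(\xi,\eta)F_+(\xi)G_+(\eta)-k_-(\xi,\eta)F_-(\xi)G_-(\eta)\big]\,d\xi\,d\eta .
\]
On each pair $\{\xi,\sigma\xi\}$, exchange the two values of $F$ if necessary, so
that the larger one is taken in $H$. Do the same for $G$. This preserves
$\|F\|_p$, $\|G\|_p$, $F_+$ and $G_+$, and it replaces $F_-,G_-$ by $|F_-|,|G_-|$.
By \eqref{bilinear} and \eqref{pair}, it cannot decrease $B(F,G)$. Therefore
\[
\int_H\int_H k_-(\xi,\eta)\big[\,|F_-(\xi)G_-(\eta)|-F_-(\xi)G_-(\eta)\big]
\,d\xi\,d\eta\le0 .
\]
The integrand is continuous and nonnegative, so
\begin{equation}\label{sign}
F_-(\xi)G_-(\eta)\ge0\qquad\text{for all }\xi,\eta\in H .
\end{equation}

It follows that $F_-$ does not change sign in $H$. Indeed, if $G_-(\eta)\ne0$ for
some $\eta$, this is immediate from \eqref{sign}. Otherwise $G$ is invariant under
$\sigma$, hence so is $F=c\,G^\sharp$, and $F_-=0$. On the other hand, $F$ is
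balanced, so
\[
\int_H(\xi\cdot e)F_-(\xi)\,d\xi=\int_{\Sn}(\xi\cdot e)F(\xi)\,d\xi=0 .
\]
We conclude that $F_-=0$, that is, $F\circ\sigma=F$. Any two distinct points
$\xi,\xi'\in\Sn$ are exchanged by the reflection with $e=(\xi-\xi')/|\xi-\xi'|$.
Hence $F$ is constant.
\end{proof}

\subsubsection{The value of $N^*(n,\alpha)$}
Only explicit computations remain.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $F$ be any minimizer; there is one by Proposition \ref{existence}. By Lemma
\ref{balance}, \eqref{invariance} and Proposition \ref{constant}, some $F_a$ is a
constant $c>0$. So $N=Q(1)$ and $F=(F_a)_a=c\,w_a^{n/p}$. Conversely, every function
$c\,w_a^{n/p}$ is a minimizer, by \eqref{invariance}. These are exactly the
functions \eqref{extremal}, since $n/p=(n+\alpha)/2$,
\[
|\xi-a|^2=(1+|a|^2)(1-b\cdot\xi)\quad\text{with}\quad b=\frac{2a}{1+|a|^2},
\]
and $a\mapsto b$ maps the open unit ball onto itself. Finally, $K1$ is the constant
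\[
|\mathbb{S}^{n-1}|\int_0^\pi\Big(2\sin\frac\phi2\Big)^{\alpha-n}
\sin^{n-1}\phi\,d\phi
=2^\alpha\pi^{n/2}\frac{\Gamma(\alpha/2)}{\Gamma((n+\alpha)/2)},
\]
and $|\Sn|=2^n\pi^{n/2}\Gamma(n/2)/\Gamma(n)$. Thus
$N=Q(1)=|\Sn|^{-\alpha/n}K1$ is the number \eqref{const}.
\end{proof}

By \eqref{bilinear} and monotone convergence, we also obtain the bilinear form
$B(F,G)\ge N^*(n,\alpha)\|F\|_p\|G\|_p$ for all nonnegative $F,G\in L^p(\Sn)$.

\begin{proof}[Proof of Corollary \ref{flat}]
Let $\rho(x)=2/(1+|x|^2)$, and let $\mathcal{S}x=(\rho(x)x,\ \rho(x)-1)$ be the
inverse stereographic projection. It satisfies
$|\mathcal{S}x-\mathcal{S}y|^2=\rho(x)\rho(y)|x-y|^2$ and has Jacobian $\rho^n$.
Given $f$, define $F$ by $f=\rho^{n/p}\,(F\circ\mathcal{S})$. Then
$(KF)\circ\mathcal{S}=\rho^{\beta/2}I_\alpha f$, so that $\|F\|_p=\|f\|_p$ and
$\|KF\|_q=\|I_\alpha f\|_q$. For $b=(b',b_{n+1})$ with $|b|<1$,
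\[
(1+|x|^2)(1-b\cdot\mathcal{S}x)=(1+b_{n+1})(|x-x_0|^2+d^2),\qquad
(x_0,d)=\frac{(b',\sqrt{1-|b|^2})}{1+b_{n+1}},
\]
and $(x_0,d)$ runs over all of $\R^n\times(0,\infty)$. The corollary now follows
from Theorem \ref{sharp}.
\end{proof}

\end{document}
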